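\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\defect}{def}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title[Cosmetic Crossing Changes on Montesinos Knots]{A Signature Obstruction to Cosmetic Crossing Changes on Montesinos Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the cosmetic crossing conjecture, only nugatory crossings can be switched without altering a knot. We prove this, for generalized crossing changes of every order, for all Montesinos knots of length at least four. No hypothesis is placed on the Alexander polynomial, and the branched double cover need not be an $L$-space. The proof compares signature defects of finite covers, which we construct by bending a Fuchsian group. It also shows that at most two knots share an oriented exterior in a Seifert fibered homology sphere with at least four singular fibers.
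\end{abstract}

\maketitle

\section{Introduction}

A \emph{crossing disk} for an oriented knot $K \subset S^3$ is an embedded disk $D$ which $K$ pierces twice, once in each direction. For $n \neq 0$, surgery on $\partial D$ with slope $1/n$ turns $K$ into a knot $K' \subset S^3$. This operation is a \emph{generalized crossing change}, and for $n = \pm 1$ it is an ordinary one. It is called \emph{cosmetic} when $K'$ is isotopic to $K$, and \emph{nugatory} when $\partial D$ bounds a disk missing $K$. Problem 1.58 of \cite{kirby}, due to X.~S.~Lin, is the case $n = \pm 1$ of the following.

\begin{conj}[Generalized Cosmetic Crossing Conjecture]
\label{conj:ccc}
A generalized crossing change which preserves the knot type is nugatory.
\end{conj}

For ordinary crossing changes, the families for which Conjecture \ref{conj:ccc} has been established include:
\begin{itemize}
\item Two-bridge knots (Torisu \cite{tor}).
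\item Fibered knots (Kalfagianni \cite{kal}).
\item Genus one knots with $\Delta_K \neq 1$ (Ito \cite{ito}, building on \cite{bfkp}).
\item Knots whose branched double cover $\Sigma(K)$ is an $L$-space (Lee \cite{lee}).
\end{itemize}
Lee's theorem completes a line of work begun by Lidman and Moore \cite{lm} and continued by Boninger \cite{bon23, bon24}. Boninger's Alexander polynomial obstruction \cite{bon24}, which is our starting point, settles the conjecture for a family of five-strand pretzel knots cut out by congruences and inequalities. The inequalities are there to make $\Sigma(K)$ an $L$-space. For pretzel knots this is a severe restriction, since it fails as soon as there are two non-trivial strands of each sign.

We remove all such conditions. Recall that a \emph{Montesinos knot of length $k$} is the closure of a row of $k$ non-integral rational tangles together with some half-twists. Throughout, $\cong$ between three-manifolds means orientation-preserving homeomorphism.

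\begin{thm}
\label{thm:main}
Let $K$ be a Montesinos knot of length at least four, and let $K'$ be obtained from $K$ by a generalized crossing change. If $\Sigma(K') \cong \Sigma(K)$, then the change is nugatory. In particular, $K$ satisfies Conjecture \ref{conj:ccc}.
\end{thm}

The crossing disk in Theorem \ref{thm:main} is arbitrary, and need not be visible in a Montesinos diagram. Since Conway mutation preserves $\Sigma(K)$, a non-nugatory change cannot even turn $K$ into one of its mutants. As a special case:

\begin{cor}
\label{cor:pretzel}
Conjecture \ref{conj:ccc} holds for every pretzel knot $P(p_1, \dots, p_k)$ in which at least four of the $p_i$ satisfy $|p_i| \geq 2$ and none is zero.
\end{cor}

We deduce Theorem \ref{thm:main} from a result on Dehn surgery.

\begin{thm}
\label{thm:surgery}
Let $Y$ be Seifert fibered over $S^2$ with at least four singular fibers, and suppose $H_1(Y)$ is finite of odd order. Let $J \subset Y$ be a nullhomologous knot. If $Y_{1/q}(J) \cong Y$ for some $q$ with $|q| \geq 2$, then $J$ bounds a disk.
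\end{thm}

The oriented knot complement conjecture \cite[Problem 1.81(D)]{kirby} predicts that ``two'' can be replaced by ``one'' in the next statement.

\begin{cor}
Let $Y$ be a Seifert fibered integer homology sphere with at least four singular fibers. Up to orientation-preserving homeomorphism of $Y$, at most two knots in $Y$ have a given oriented exterior.
\end{cor}

\begin{proof}
An exterior with compressible boundary belongs only to the unknot. For any other exterior, the slopes which yield $Y$ have the form $1/q$. Applying Theorem \ref{thm:surgery} to the cores of these fillings shows that any two such values of $q$ differ by one.
\end{proof}

\subsection{Discussion}

Our obstruction is the signature defect of a finite cover of $\Sigma(K)$ in which the lifted crossing arc has order two. Such a cover survives the crossing change, and its defect strictly changes. On the other hand, a cover of a Seifert fibered space which is pulled back from a manifold cover of the base orbifold has defect determined by its degree. Defects of \emph{abelian} covers have long been applied to cosmetic surgery \cite{bl}, but the curve which concerns us is nullhomologous, so we need non-abelian ones.

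We find them by adapting the trace argument of Baumslag, Morgan and Shalen \cite{bms}. See \cite{frw} for that argument's setting among generalizations of Fuchsian groups, and \cite{bz} for earlier uses of curves of characters of Seifert fibered fillings. When the curve is nullhomotopic we use the pillowcase method of Kronheimer and Mrowka \cite{km04} instead.

We do not prove Conjecture \ref{conj:ccc} in general, nor for every Montesinos knot. Those of length at most two are two-bridge, and are covered by \cite{lee}. What remains is length three with $\Sigma(K)$ not an $L$-space. There the base orbifold is rigid, and our construction of covers is unavailable.

\begin{question}
Does Theorem \ref{thm:surgery} hold when $Y$ has exactly three singular fibers?
\end{question}

\subsection{Outline}

Section \ref{sec:top} develops the tools, and Section \ref{sec:proof} combines them to prove Theorem \ref{thm:surgery}. Section \ref{sec:knots} deduces Theorem \ref{thm:main} and gives examples.

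\section{Topological Set-Up}
\label{sec:top}

Let $J$ be a nullhomologous knot in an oriented rational homology sphere $Y$. We write $M$ for its exterior, $\mu$ for its meridian and $\lambda$ for its Seifert longitude. Thus $Y_{-1/q}(J)$ is the filling of $M$ along $\mu\lambda^{-q}$. The core of this filling is the \emph{dual knot}. It is isotopic to $\lambda$ and has $\lambda$ as its Seifert longitude.

\subsection{Signature defects}

Let $\psi$ be a surjection from $\pi_1(Y)$ to a finite group $G$, with associated cover $\tilde Y$. Give $\tilde Y$ the lift of a metric on $Y$, and set
$$
\rho(Y,\psi) = \frac{\eta(\tilde Y)}{|G|} - \eta(Y),
$$
where $\eta$ is the eta invariant of the signature operator. This \emph{signature defect} depends only on the oriented manifold $Y$ and the subgroup $\ker \psi$ \cite{aps}.

It can be computed as follows. Let $V$ be a compact oriented four-orbifold with finitely many singular points, all interior. Suppose each singular point $x$ is modeled on the quotient of $\C^2$ by the action $\zeta \cdot (z,w) = (\zeta z, \zeta^b w)$ of the $a$th roots of unity, for some coprime $a$ and $b$, and put
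$$
\defect(x) = -\frac{1}{a}\sum_{j=1}^{a-1} \cot\frac{\pi j}{a} \cot\frac{\pi j b}{a}.
$$
If a manifold $\tilde V$ is a regular orbifold cover of $V$ with group $G$, then
\begin{equation}
\label{eq:aps}
\rho(\partial V) = \sigma(V) - \frac{\sigma(\tilde V)}{|G|} - \sum_x \defect(x).
\end{equation}
Here the left side is the sum of the defects of the induced covers of the boundary components. Formula (\ref{eq:aps}) is the signature theorem of \cite{aps}, applied to $V$ and $\tilde V$ with neighborhoods of the singular points and their preimages removed, together with the computation there of $\eta$ for lens spaces.

\begin{lemma}
\label{lem:drift}
Let $q \geq 2$, and let $\psi : \pi_1(M) \to G$ be a surjection to a finite group with
$$
\psi(\mu) = \psi(\lambda)^q = 1, \qquad \psi(\lambda) \neq 1.
$$
Then $\psi$ descends to both $Y$ and $Y_{-1/q}(J)$, and $\rho(Y_{-1/q}(J),\psi) < \rho(Y,\psi)$.
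\end{lemma}

\begin{proof}
Let $m \geq 2$ be the order of $\psi(\lambda)$. The surgery is a composite of $q/m$ surgeries of slope $-1/m$ on successive dual knots, and $\psi$ descends to each intermediate manifold. So we may assume $q = m$.

Let $\nu$ be a tubular neighborhood of $J$. Attach two-handles to $Y \times I$ along $m$ Seifert-parallel copies of $J$ in $\nu \times \{1\}$, each with framing $-1$. The result is a cobordism $W$ from $Y$ to $Y_{-1/m}(J)$, with $\sigma(W) = -m$. Let $B \subset W$ be the union of $\nu \times I$ and the handles. Slide each handle over the next, and cancel the last against the one-handle of $\nu \times I = S^1 \times D^3$. This identifies $B$ with the linear plumbing of $m-1$ spheres of square $-2$, which is the minimal resolution of the singularity with $(a,b) = (m,-1)$.

Let $V$ be the orbifold obtained from $W$ by replacing $B$ with the cone on $\partial B$. Then $\sigma(V) = -m + (m-1) = -1$, and the cone point $x$ has
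$$
\defect(x) = \frac{1}{m}\sum_{j=1}^{m-1}\cot^2\frac{\pi j}{m} \geq 0.
$$
The lens space $\partial B$ is the union of the two filling solid tori, so its fundamental group is cyclic of order $m$ and generated by $\lambda$. This group injects into $G$. Hence the $G$-cover of $M \times I$ extends to a manifold cover $\tilde V$ of $V$, in which the cone lifts to $|G|/m$ four-balls. Each ball meets $\tilde Y$ in a solid torus of a genus one splitting of its boundary. Thus $\tilde V$ is built from $\tilde Y \times I$ with $|G|/m$ two-handles, and $|\sigma(\tilde V)| \leq |G|/m$. Now (\ref{eq:aps}) gives
\[
\rho(Y_{-1/m}(J),\psi) - \rho(Y,\psi) \leq -1 + \frac{1}{m} < 0. \qedhere
\]
\end{proof}

\subsection{Seifert fibered spaces}

From now on $Y$ is as in Theorem \ref{thm:surgery}. Write
$$
\pi = \pi_1(Y) = \langle x_1, \dots, x_k, h \mid h \text{ central},\ x_i^{a_i}h^{b_i} = 1,\ x_1 \cdots x_k = 1 \rangle,
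$$
where $k \geq 4$, $a_i \geq 2$ and $\gcd(a_i,b_i) = 1$. The base orbifold has fundamental group
$$
\Gamma = \pi/\langle h \rangle = \langle x_1, \dots, x_k \mid x_i^{a_i} = 1,\ x_1 \cdots x_k = 1 \rangle.
$$
Since $|H_1(Y)|$ is odd, at most one $a_i$ is even. In particular the base orbifold is hyperbolic.

For a divisor $c$ of $a_i$, let $\Gamma(i,c) = \Gamma/\nc{x_i^c}$. It has the same presentation as $\Gamma$, with the exponent $a_i$ replaced by $c$. At least three of its $k$ exponents exceed one, and at most one is even. The following facts are therefore standard consequences of the geometry of two-orbifolds \cite{scott}.
\begin{itemize}
\item $\Gamma(i,c)$ is infinite, unless $k = 4$, $c = 1$ and the other exponents are $(2,3,3)$ or $(2,3,5)$. In these cases it is $A_4$ or $A_5$.
\item $\Gamma(i,c)$ is residually finite and has trivial center.
\item The order of each generator is its exponent, and every element of finite order is conjugate to a power of a generator.
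\item The isomorphism type of $\Gamma(i,c)$ determines the unordered list of its $k$ exponents.
\end{itemize}
The group $\pi$ is also residually finite. Hence $\pi$ and $\Gamma$ are Hopfian, meaning that their surjective endomorphisms are injective.

Call a surjection from $\pi$ to a finite group \emph{uniformizing} if it kills $h$ and sends each $x_i$ to an element of order $a_i$.

\begin{lemma}
\label{lem:local}
If $\psi, \psi' : \pi \to G$ are both uniformizing, then $\rho(Y,\psi) = \rho(Y,\psi')$.
\end{lemma}

\begin{proof}
Let $V$ be the mapping cylinder of the Seifert fibration, oriented so that $\partial V = Y$. It is an orbifold disk bundle with orbifold fundamental group $\Gamma$, and has one singular point of order $a_i$ for each $i$. Its rational Euler number $e$ is non-zero, and $\sigma(V)$ is the sign of $e$. A uniformizing homomorphism determines a manifold cover $\tilde V$, which is a disk bundle over a closed surface with Euler number $|G|e$. So $\sigma(\tilde V) = \sigma(V)$, and the right side of (\ref{eq:aps}) is the same for $\psi$ and $\psi'$.
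\end{proof}

The subgroup $\langle x_i, h\rangle \subset \pi$ is infinite cyclic. It is generated by the class $z_i$ of the $i$th singular fiber, and $z_i^{a_i} = h$. An element of $\pi$ is \emph{vertical} if it is conjugate to a power of some $z_i$, or equivalently if its image in $\Gamma$ has finite order. The next two lemmas describe quotients of $\pi$ associated with non-vertical and vertical elements respectively.

\begin{lemma}
\label{lem:bend}
Let $g \in \Gamma$ have infinite order and let $q \geq 2$. There is a homomorphism $\theta : \Gamma \to \PSL_2(\C)$ such that $\theta(g)$ has order $q$, each $\theta(x_i)$ has order $a_i$, and $\theta(\Gamma)$ has trivial center.
\end{lemma}

\begin{proof}
Fix a hyperbolic structure on the base orbifold, so that $\Gamma \subset \PSL_2(\R)$. As $k \geq 4$, the complement of the cone points contains a filling pair of essential simple closed curves. At most one cone point has order two, so both curves are isotopic in this complement to simple closed geodesics. These cut the orbifold into disks with at most one cone point each. The closed geodesic representing $g$ cannot lie in such a disk, so it crosses one of the two geodesics transversely. Call that one $\delta$.

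Cutting along $\delta$ gives a splitting $\Gamma = \Gamma_1 *_{\langle \delta \rangle} \Gamma_2$ into non-elementary Fuchsian groups, and $g$ is not conjugate into either factor. After conjugation,
$$
g = u_1v_1 \cdots u_sv_s, \qquad s \geq 1, \quad u_l \in \Gamma_1 - \langle\delta\rangle, \quad v_l \in \Gamma_2 - \langle\delta\rangle.
$$
Choose coordinates in which $\delta$ is diagonal. By discreteness, an element of $\Gamma$ fixing either of $0$ and $\infty$ fixes both, and so lies in $\langle \delta \rangle$. Hence the off-diagonal entries of all the $u_l$ and $v_l$ are non-zero.

For $z \in \C^*$, let $\theta_z$ be the inclusion on $\Gamma_1$ and conjugation by $\mathrm{diag}(z,z^{-1})$ on $\Gamma_2$. These agree on $\delta$, so they define a homomorphism on $\Gamma$. Fix lifts of the $u_l$ and $v_l$ to $\mathrm{SL}_2(\R)$. The trace of the resulting lift of $\theta_z(g)$ is a Laurent polynomial in $z$, with extreme terms
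$$
z^{2s}\prod_{l} (u_l)_{21}(v_l)_{12} \qquad \text{and} \qquad z^{-2s}\prod_{l} (u_l)_{12}(v_l)_{21}.
$$
Both are non-zero, so the trace equals $2\cos(\pi/q)$ at some $z \in \C^*$. For this $z$, the element $\theta_z(g)$ has order $q$. Each $x_i$ is conjugate into a factor, on which $\theta_z$ is injective, so its order is preserved. Finally, the image contains $\Gamma_1$, whose centralizer in $\PSL_2(\C)$ is trivial.
\end{proof}

\begin{lemma}
\label{lem:vertical}
Let $E = \pi/\nc{z_i^j}$, and let $c = \gcd(a_i,j)$.
\begin{enumerate}[label=(\roman*)]
\item The center $Z(E)$ is generated by $h$, and $E/Z(E) = \Gamma(i,c)$.
\item If $j \neq 0$ and $\Gamma(i,c)$ is infinite, then $E$ is residually finite, $z_i$ has order $|j|$ in $E$, and $|Z(E)| = |j|/c$.
\item If $z_i^j$ is nullhomologous in $Y$ and $a_i$ divides $a_l$ for some $l \neq i$, then $c = a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
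The image of $z_i$ in $\Gamma$ generates $\langle x_i \rangle$, so $E/\langle h \rangle = \Gamma(i,c)$. This group has trivial center, which gives (i). For (iii), apply the homomorphism $\Gamma \to \Z/a_i$ sending $x_i$ to $1$, $x_l$ to $-1$ and the other generators to $0$.

For (ii), let $L$ be the kernel of the map from the free abelian group on $x_i$ and $h$ onto $\langle z_i \rangle/\langle z_i^j \rangle$. We obtain a presentation of $E$ from that of $\pi$ by replacing the relator $x_i^{a_i}h^{b_i}$ with a basis of $L$. The image of $h$ in $\langle z_i \rangle/\langle z_i^j \rangle$ has order $r = |j|/c$, so $L$ has a basis of the form $h^r$, $x_i^ch^s$. Since the quotient by $L$ is cyclic, $\gcd(c,s,r) = 1$. After adding a multiple of $r$ to $s$, we may therefore assume $\gcd(c,s) = 1$.

Thus $E = \pi_1(Y^*)/\langle h^r \rangle$, where $Y^*$ is the Seifert fibered space with $(a_i,b_i)$ replaced by $(c,s)$. Its base group $\Gamma(i,c)$ is infinite, so $h$ has infinite order in $\pi_1(Y^*)$ \cite{scott}. Hence $h$ has order $r$ in $E$, and $z_i$ has order $cr = |j|$. Finally, $E$ has a finite index subgroup which is a central extension by $\Z/r$ of a closed orientable surface group of positive genus. This extension splits over any subgroup of index $r$. So $E$ is virtually a surface group, and is residually finite.
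\end{proof}

\subsection{Nullhomotopic knots}

Lemma \ref{lem:drift} says nothing when $J$ is nullhomotopic. The knot complement problem for such knots has been solved (see \cite[Section 1.2]{lee} for references), and we claim no novelty for the next lemma. The case we need has a short proof, which we include.

\begin{lemma}
\label{lem:null}
Let $q \geq 2$. If $J$ is nullhomotopic in $Y$, and the dual knot is nullhomotopic in $Y_{-1/q}(J)$, then $J$ bounds a disk.
\end{lemma}

\begin{proof}
Any representation $\pi_1(M) \to \SU(2)$ can be conjugated so that $\mu$ and $\lambda$ are diagonal, with first entries $e^{i\alpha}$ and $e^{i\beta}$. Let $X$ be the set of resulting points $(\alpha,\beta)$ in the pillowcase $(\R/2\pi\Z)^2/\pm$. Let $w$ be Poincar\'e dual to $\mu$ in the zero surgery $Y_0(J)$. We use the following statement \cite[Proposition 3.1]{gsz}, which originates in \cite{zen}. If the instanton homology $I^w_*(Y_0(J))$ is non-zero, and $X$ misses $P = (0,\pi)$ and $Q = (\pi,\pi)$, then $X$ contains a closed curve which is homologically essential in the complement of $\{P,Q\}$. Such a curve meets every path from $P$ to $Q$.

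Suppose a representation sends $\mu$ or $\mu\lambda^{-q}$ to $\pm 1$. There is a character $\pi_1(M) \to \{\pm 1\}$ sending $\mu$ to $-1$ and $\lambda$ to $1$. Multiplying by it if necessary, we obtain a representation of $\pi_1(Y)$ or $\pi_1(Y_{-1/q}(J))$. By hypothesis, $\lambda$ must then be sent to $1$. It follows that $X$ misses the path
$$
\{(\alpha, \pi + \alpha/q) : 0 \leq \alpha \leq \pi\} \ \cup\ \{(\pi,\beta) : \pi \leq \beta \leq \pi + \pi/q\}
$$
from $P$ to $Q$, along which $\pi \leq \beta \leq 3\pi/2$. Therefore $I^w_*(Y_0(J)) = 0$.

Write $Y_0(J) = N \# R$, where $N$ is prime with $b_1(N) = 1$ and $|H_1(R)|$ is odd. Suppose $N$ is irreducible. Since $w$ evaluates to one on a surface in $N$, we have $I^w_*(N) \neq 0$ by \cite[Theorem 7.21]{km10}. We now use three properties of framed instanton homology $I^\#$ over $\C$ \cite{sca, cs}. For a non-trivial admissible bundle, $I^\#$ vanishes if and only if $I^w_*$ does, because it is computed by the mapping cone of the nilpotent operator $u^2 - 64$. Connected sums become tensor products. Lastly, $I^\#(R)$ has Euler characteristic $|H_1(R)| \neq 0$. Together these give $I^w_*(Y_0(J)) \neq 0$, a contradiction.

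So $N = S^1 \times S^2$. Ni \cite[Theorem 1.1]{ni} shows that zero surgery on a non-trivial nullhomotopic knot, whose complement has no $S^1 \times S^2$ summand, has no such summand either. Hence $J$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:surgery}}
\label{sec:proof}

The knot $J$ bounds a disk if and only if $\lambda$ bounds a disk in $M$, and the same is true of the dual knot. Exchanging the two if necessary, we may assume $Y' = Y_{-1/q}(J) \cong Y$ with $q \geq 2$.

Fix an orientation-preserving homeomorphism $Y' \to Y$. The two fillings then give two surjections $p, p' : \pi_1(M) \to \pi$, with kernels $\nc{\mu}$ and $\nc{\mu\lambda^{-q}}$. Put
$$
g = p(\lambda), \qquad g' = p'(\lambda).
$$
Both elements are nullhomologous. By Lemma \ref{lem:null}, it suffices to show $g = g' = 1$.

For each positive divisor $m$ of $q$, let $E_m = \pi_1(M)/\nc{\mu,\lambda^m}$. The maps $p$ and $p'$ induce isomorphisms
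\begin{equation}
\label{eq:two}
\pi/\nc{g^m} \cong E_m \cong \pi/\nc{(g')^m}.
\end{equation}
Every quotient of $E_m$ thus receives two surjections from $\pi$, which we call its \emph{markings}.

\begin{claim}
\label{clm:obs}
Let $E$ be a residually finite quotient of $E_q$ in which $\lambda \neq 1$.
\begin{enumerate}[label=(\alph*)]
\item The two markings of $E$ have different kernels.
\item The two markings cannot both kill $h$ and send every $x_i$ to an element of order $a_i$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:obs}]
As $E$ is finitely generated, any finite set of non-trivial elements survives in the quotient $G$ of $E$ by some characteristic subgroup of finite index. Choose $G$ so that $\lambda$ survives, and let $\psi, \psi' : \pi \to G$ be its markings. Lemma \ref{lem:drift} gives $\rho(Y,\psi') < \rho(Y,\psi)$.

If (a) fails, the markings of $E$ differ by an automorphism of $E$. Then $\ker \psi = \ker \psi'$, and the two defects are equal. If (b) fails, we can choose $G$ so that $\psi$ and $\psi'$ are uniformizing, and the defects are equal by Lemma \ref{lem:local}. Either way we have a contradiction.
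\end{proof}

\begin{claim}
\label{clm:vert}
Both $g$ and $g'$ are vertical.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:vert}]
The argument is symmetric in the two elements, so suppose $g$ is not vertical. Apply Lemma \ref{lem:bend} to its image in $\Gamma$. The resulting homomorphism kills $g^q$, so by (\ref{eq:two}) it defines $\theta : E_q \to \PSL_2(\C)$. Its image has trivial center, so $\theta$ kills $Z(E_q)$.

We first show that $g'$ is not vertical either. Suppose $g'$ is conjugate to $z_i^j$. By Lemma \ref{lem:vertical}(i),
$$
E_q/Z(E_q) \cong \Gamma(i,c), \qquad c = \gcd(a_i,qj).
$$
The marking of this group induced by $p$ kills $h$, so it gives a surjection $f : \Gamma \to \Gamma(i,c)$ which kills $g^q$. Since $\theta$ factors through $E_q/Z(E_q)$, the element $f(x_i)$ has order exactly $a_i$. Hence $a_i$ divides one of the exponents of $\Gamma(i,c)$. If it divides $c$, then $c = a_i$. If it divides some other $a_l$, then $c = a_i$ by Lemma \ref{lem:vertical}(iii). So $f$ is a surjective endomorphism of $\Gamma$ with non-trivial kernel, contradicting the Hopf property.

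We can therefore apply Lemma \ref{lem:bend} to $g'$ as well, and obtain $\theta' : E_q \to \PSL_2(\C)$, again killing $Z(E_q)$. Let $E$ be the image of $\theta \times \theta'$. It is finitely generated and linear, hence residually finite by Malcev's theorem. The element $\lambda$ has order $q$ in $E$. Each marking of $E_q$ sends $h$ into the center, so each marking of $E$ kills $h$ and sends $x_i$ to an element of order dividing $a_i$. The order is exactly $a_i$, by the choice of $\theta$ for one marking and of $\theta'$ for the other. This contradicts Claim \ref{clm:obs}(b).
\end{proof}

If one of $g$ and $g'$ is trivial, then so is the other, by (\ref{eq:two}) with $m = 1$ and the Hopf property of $\pi$. For the rest of the proof we assume both are non-trivial, and seek a contradiction.

\begin{claim}
\label{clm:same}
There are an index $i$ and non-zero integers $j$, $j'$ such that $g$ is conjugate to $z_i^j$, $g'$ is conjugate to $z_i^{j'}$, and $\gcd(a_i,j) = \gcd(a_i,j')$.
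\end{claim}

\begin{proof}[Proof of Claim \ref{clm:same}]
By Claim \ref{clm:vert}, $g$ and $g'$ are conjugate to some $z_i^j$ and $z_{i'}^{j'}$. Let $c = \gcd(a_i,j)$ and $c' = \gcd(a_{i'},j')$. Then
$$
\Gamma(i,c) \cong E_1/Z(E_1) \cong \Gamma(i',c').
$$
Comparing exponents shows that the unordered pairs $\{c,a_{i'}\}$ and $\{c',a_i\}$ agree. If $c = a_i$, then $c' = a_{i'}$, so $g$ and $g'$ are both powers of $h = z_1^{a_1}$, and the claim holds with index $1$. If $c \neq a_i$, then $c = c'$ and $a_i = a_{i'}$, and Lemma \ref{lem:vertical}(iii) forces $i = i'$.
\end{proof}

Fix $i$, $j$ and $j'$ as in Claim \ref{clm:same}, and let $c = \gcd(a_i,j)$.

\begin{claim}
\label{clm:finite}
The group $\Gamma(i,c)$ is finite, and $a_i$ is coprime to $q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:finite}]
Suppose $\Gamma(i,c)$ is infinite. Lemma \ref{lem:vertical}(ii) gives $|j|/c = |Z(E_1)| = |j'|/c$. So $g'$ is conjugate to $g^{\pm 1}$, and the two markings of $E_q$ have the same kernel. The group $\Gamma(i,\gcd(a_i,qj))$ surjects onto $\Gamma(i,c)$, so it too is infinite. By Lemma \ref{lem:vertical}(ii) again, $E_q$ is residually finite and $\lambda$ has order $q$ in it. This contradicts Claim \ref{clm:obs}(a).

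So $\Gamma(i,c)$ is finite, and in particular $c = 1$. Suppose a prime $\ell$ divides both $a_i$ and $q$. Then $\gcd(a_i,\ell j) = \gcd(a_i,\ell j') = \ell$. By Lemma \ref{lem:vertical}(i), both markings of $E_\ell/Z(E_\ell)$ have the same kernel as the projection $\pi \to \Gamma(i,\ell)$. This quotient is residually finite, and $\lambda$ has order $\ell$ in it. Again Claim \ref{clm:obs}(a) is contradicted.
\end{proof}

We finish with a homology count. By Claim \ref{clm:finite}, $c = 1$ and $G = E_1/Z(E_1) \cong \Gamma(i,1)$ has order $d \in \{12,60\}$. Let $\tilde M \to M$ be the associated cover. Since $\mu$ and $\lambda$ die in $G$, the boundary of $\tilde M$ consists of $d$ tori, each mapping homeomorphically to $\partial M$. Let $\ell$ be a prime dividing $a_i$. By Poincar\'e duality, the image $A$ of the restriction
$$
H^1(\tilde M;\F_\ell) \to H^1(\partial \tilde M;\F_\ell)
$$
has dimension $d$.

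The kernel $\tilde\Gamma$ of $\Gamma \to \Gamma(i,1)$ is the orbifold group of a sphere with $d$ cone points, each of order $a_i$. Thus $\mathrm{Hom}(\tilde\Gamma,\F_\ell)$ has dimension $d-1$. The map $p$ induces a surjection $\pi_1(\tilde M) \to \tilde\Gamma$ which kills the lifts of $\mu$. Because $c = 1$, it takes the $d$ lifts of $\lambda$ to generators of the $d$ cone point groups, up to conjugacy. A homomorphism $\tilde\Gamma \to \F_\ell$ is determined by its values on these generators. Pulling back therefore gives a $(d-1)$-dimensional subspace $U \subset A$, whose elements vanish on all lifts of $\mu$.

In the same way, $p'$ gives a $(d-1)$-dimensional subspace $U' \subset A$ whose elements vanish on all lifts of $\mu\lambda^{-q}$. As $\ell$ does not divide $q$, the curves $\mu$ and $\mu\lambda^{-q}$ span $H_1(\partial M;\F_\ell)$, so $U \cap U' = 0$. Hence $2(d-1) \leq d$, which is false. We conclude that $g = g' = 1$, and Lemma \ref{lem:null} completes the proof. \qed

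\section{Knots without Cosmetic Crossings}
\label{sec:knots}

\subsection{Montesinos knots}

To pass from surgeries to crossing changes we need one more ingredient. A \emph{crossing arc} is an arc in the crossing disk $D$ which joins the two points of $K \cap D$. Its preimage in $\Sigma(K)$ is a knot.

\begin{thm}[{\cite[Theorem 1.7]{lee}}]
\label{thm:lee}
If a generalized crossing change on a knot $K$ produces a knot $K'$ with $\Sigma(K') \cong \Sigma(K)$, then the preimage of the crossing arc is nullhomologous in $\Sigma(K)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The manifold $Y = \Sigma(K)$ is Seifert fibered over $S^2$, with one singular fiber for each non-integral tangle \cite{mon}, and $|H_1(Y)| = \det(K)$ is odd. So $Y$ is as in Theorem \ref{thm:surgery}.

Thicken $D$ to a ball $B$ with $\partial D \subset \partial B$. Let $J \subset Y$ be the preimage of the crossing arc, which is nullhomologous by Theorem \ref{thm:lee}. Its exterior $M$ is the branched double cover of $S^3 - \mathrm{int}(B)$. The curve $\partial D$ lifts to two parallel curves on $\partial M$, whose slope $\gamma$ is a longitude of $J$. In additive notation, $\gamma = \lambda + s\mu$ for some $s \in \Z$. A Dehn twist about $\partial D$ lifts to the square of a Dehn twist about $\gamma$, so $\Sigma(K')$ is the filling of $M$ along $\mu \pm 2n\gamma$. Comparing orders of first homology gives
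$$
|1 \pm 2ns| = 1.
$$
Filling along $\gamma$ gives the branched double cover of the oriented smoothing of $K$ at $D$. That link has two components, so its determinant $|s|\det(K)$ is even. Thus $s$ is even, and the displayed equation forces $s = 0$. Hence $\gamma = \lambda$ and $\Sigma(K') = Y_{\pm 1/(2n)}(J)$. By Theorem \ref{thm:surgery}, $J$ bounds a disk, so $\partial M$ is compressible.

We conclude as in \cite{tor, lm}. Let $\tau$ be the covering involution of $M$. By the equivariant loop theorem \cite{my}, there is a compressing disk $F$ with $\tau(F) = F$ or $\tau(F) \cap F = \varnothing$. Its boundary has slope $\lambda$. In the first case, $\tau$ reverses the orientation of $F$, because it acts as $-1$ on $H_1(\partial M)$. It then exchanges the two sides of $F$, and a push-off of $F$ falls under the second case. So we may assume $F$ projects to an embedded disk missing $K$.

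The boundary of this disk is a curve in the four-punctured sphere $\partial B - K$ whose lifts have slope $\gamma$. It is therefore isotopic to $\partial D$ in $\partial B - K$, and the crossing change is nugatory.
\end{proof}

\subsection{A family of pretzel knots}

Consider a pretzel knot $K = P(p_1,\dots,p_k)$ with all $|p_i| \geq 2$, and with at least two parameters of each sign. Then $\Sigma(K)$ carries a foliation transverse to its Seifert fibration \cite{ehn}, and so is not an $L$-space \cite{ls}. Thus the $L$-space theorems of \cite{lm, bon24, lee} apply to none of these knots, while Corollary \ref{cor:pretzel} applies to all of them.

For concrete examples, take $K = P(r,-r,s,-s,u)$ with $r$, $s$ and $u$ odd and at least three. The Seifert matrix of the standard genus two surface gives, up to units,
$$
\Delta_K(t) = \frac{1}{16}\left((t+1)^2 - r^2(t-1)^2\right)\left((t+1)^2 - s^2(t-1)^2\right).
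$$
This polynomial has degree four and is not monic, so $K$ is neither fibered nor of genus one. Hence $K$ lies in none of the families listed in the introduction. Moreover $\Delta_K$ has the form $f(t)f(t^{-1})$ with $|f(-1)| = rs$, so it passes the test of \cite[Theorem 1.2]{bon24}. It is also independent of $u$, so it is unaffected by crossing changes in the last strand. By Theorem \ref{thm:main}, every non-nugatory generalized crossing change on $K$ nevertheless changes the oriented manifold $\Sigma(K)$.

\end{document}
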